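\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title{Topological characterization of non-removability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the planar compact sets whose topology forces them to be non-removable for conformal maps. All homeomorphic copies of a compact set $K$ are non-removable if and only if $K$ contains a compact set that is not totally disconnected and has only countably many local separating points. Every other compact set is mapped by some homeomorphism of the plane onto a set of $\sigma$-finite length. Thus, up to homeomorphism, the only removable sets are those found by Besicovitch in 1931. The same condition decides which compact metric spaces admit a metric of $\sigma$-finite length.
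\end{abstract}
\maketitle

\section{Introduction}

Ntalampekos proved that the Sierpi\'nski gasket \cite{Nta19} and all Sierpi\'nski carpets \cite{Nta21} are non-removable for conformal maps. The second result makes no geometric assumption, and it confirmed his expectation that a set can be non-removable because of its topology alone. He conjectured in \cite{Nta21} that the same happens for sets containing a copy of $C\times[0,1]$, where $C$ is a Cantor set. This leaves the basic question of which topological types force non-removability. We answer it completely:

\begin{theorem}\label{theorem:main}
For a compact set $K\subset\C$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Every subset of $\C$ homeomorphic to $K$ is non-removable for conformal maps.
\item For every homeomorphism $h\colon\C\to\C$, the set $h(K)$ is non-removable for conformal maps.
\item $K$ contains a compact set that is not totally disconnected and has only countably many local separating points.
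\end{enumerate}
\end{theorem}

Let us explain the terminology. A compact set $K\subset\C$ is \textit{removable for conformal maps} if the only homeomorphisms of $\widehat\C$ that are conformal off $K$ are the M\"obius transformations. \textit{Length} means Hausdorff $1$-measure. Besicovitch \cite{Bes31} showed that compact sets of $\sigma$-finite length are removable; see \cite{You15} for background. Finite sets count as countable. The next notion is due to Whyburn; see \cite[Chapter III]{Why42}.

\begin{definition}\label{definition:separating}
A point $p$ of a compact metric space $L$ is a \textit{local separating point} of $L$ if some closed neighborhood $N$ of $p$ in $L$ is the union of two closed sets $N_1,N_2$ such that $N_1\cap N_2=\{p\}$ and each $N_i$ contains a non-degenerate continuum through $p$.

We call $L$ an \textit{obstruction} if it is not totally disconnected and has only countably many local separating points. A compact metric space is \textit{unobstructed} if none of its closed subsets is an obstruction.
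\end{definition}

In a locally connected continuum the local separating points are the usual local cut points. A carpet has none, nor does $C\times[0,1]$, and in the gasket they are vertices of triangles. So all three are obstructions.

There are obstructions of a quite different kind. Let $s_0(x)=x$, $s_1(x)=2x/3$, $s_2(x)=(2x+1)/3$, let $T_i(x,y)=(s_i(x),(y+2i)/5)$, and set
$$L=\bigcap_{n\in\N}\ \bigcup_{i_1,\dots,i_n\in\{0,1,2\}}T_{i_1}\circ\dots\circ T_{i_n}([0,1]^2).$$
The components of $L$ are points and countably many horizontal segments, the latter corresponding to the sequences $(i_n)$ that are eventually $0$. The left two thirds and the right two thirds of each segment are limits of other segments, so $L$ has no local separating points. Hence all copies of $L$ are non-removable, although each subcontinuum of $L$ is a segment or a point. In particular, condition (3) cannot be tested on continua only. This example is in the spirit of Lelek's Suslinian curves that are not rational \cite{Lel71}.

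The main work in this paper is to show that there are no further topological reasons for non-removability. We prove this in a strong form.

\begin{theorem}\label{theorem:homeo}
Let $K\subset\C$ be an unobstructed compact set and let $\varepsilon>0$. Then there is a homeomorphism $h\colon\C\to\C$ with $\sup_{z}|h(z)-z|\leq\varepsilon$ such that $h(K)$ has $\sigma$-finite length.
\end{theorem}

Together, the two theorems say that Besicovitch's criterion is topologically complete:

\begin{corollary}
If a compact set $K\subset\C$ is removable for conformal maps, or merely homeomorphic to a removable set, then a homeomorphism of the plane maps $K$ onto a set of $\sigma$-finite length.
\end{corollary}

Our method also applies to abstract spaces. Eilenberg and Harrold \cite{EH43} characterized the continua that admit a compatible metric of finite length; see also \cite{Fre92}. For $\sigma$-finite length, Stasyuk and Tymchatyn \cite{ST13}, answering a question of Mauldin, showed that it suffices to be a countable union of closed sets that admit finite length. We obtain a necessary and sufficient condition.

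\begin{theorem}\label{theorem:metric}
A compact metric space admits a compatible metric of $\sigma$-finite length if and only if it is unobstructed.
\end{theorem}

The closest earlier work is \cite{Nta26}. There Ntalampekos, building on a theorem of OpenAI \cite{OAI26}, shows that the removable sets are exactly the CNED sets of \cite{Nta24}. He deduces the non-removability of the residual sets of a class of packings, including all images of the gasket under homeomorphisms of the plane. The conjecture on $C\times[0,1]$ also follows quickly from his theorem, and we claim no novelty for these special cases. The CNED condition is a metric one, and it does not tell whether a given topological type has a removable representative.

The preprints \cite{Nta26,OAI26} are used only for the implication (3)$\Rightarrow$(1), through Theorem \ref{theorem:cned} below. Theorems \ref{theorem:homeo} and \ref{theorem:metric} are independent of them.

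\section{Proof of Theorem \ref{theorem:main}}

In this section we take Theorem \ref{theorem:homeo} for granted. Throughout the paper we use two standard facts about compact metric spaces; see \cite[Chapter V]{Nad92}.
\begin{enumerate}
\item[(B)] If $F$ is a proper closed subset of a continuum $Q$, then every component of $F$ meets the boundary of $F$ in $Q$.
\item[(C)] If no continuum in $X$ meets both of the closed sets $A_1,A_2$, then $X$ is the disjoint union of two closed sets $X_1\supset A_1$ and $X_2\supset A_2$.
\end{enumerate}

\begin{lemma}\label{lemma:separator}
Let a compact metric space $L$ be the union of closed sets $L_1,L_2$ with countable intersection $S$. If some continuum in $L$ is contained in neither $L_1$ nor $L_2$, then $S$ contains a local separating point of $L$.
\end{lemma}

\begin{proof}
Call a continuum \textit{crossing} if it is contained in neither $L_1$ nor $L_2$. Let $T$ be the set of points all of whose neighborhoods contain a crossing continuum. This is a closed subset of $S$.

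We claim that every crossing continuum $Q$ meets $T$. If not, then by compactness there is $0<\delta<\diam(Q)/2$ such that no subcontinuum of $Q$ of diameter at most $4\delta$ is crossing. Let $Q_i$ be the union of the subcontinua of $Q\cap L_i$ with diameter in $[\delta,2\delta]$. The sets $Q_1,Q_2$ are closed, and they cover $Q$ by (B). A non-degenerate continuum is uncountable, so it is not contained in $S$. Hence a common point of $Q_1$ and $Q_2$ would give a crossing continuum of diameter at most $4\delta$. Thus $Q_1,Q_2$ are disjoint and $Q$ equals one of them, a contradiction.

The non-empty countable compact set $T$ has an isolated point $p$. Choose radii $r_0>r_1>\cdots$ tending to $0$ such that the ball $N=\br B(p,r_0)$ meets $T$ only at $p$, and the union $\Sigma$ of the spheres $\{x:d(x,p)=r_k\}$ misses $S$. By the claim, no continuum in $N\setminus\{p\}$ is crossing. On the other hand, $N$ contains a crossing continuum $Q$, necessarily through $p$.

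Pick $x_i\in Q\cap L_i\setminus S$ for $i=1,2$. For small $r>0$, the component of $x_i$ in $Q\setminus B(p,r)$ lies in $L_i$, and by (B) it comes within distance $r$ of $p$. The closure of the union of these components is a non-degenerate continuum $\gamma_i\subset N\cap L_i$ through $p$.

Let $R_k=\{x:r_{k+1}\leq d(x,p)\leq r_k\}$ and $A_{k,i}=R_k\cap(\gamma_i\cup(L_i\cap\Sigma))$. Each point of $A_{k,i}$ lies on a continuum in $N\setminus\{p\}$ that meets $L_i\setminus S$, namely the point itself or a small subcontinuum of $\gamma_i$. Hence no continuum in $R_k$ meets both $A_{k,1}$ and $A_{k,2}$. By (C), $R_k$ is a disjoint union of closed sets $R_{k,i}\supset A_{k,i}$, $i=1,2$. These partitions agree on $\Sigma$. Therefore the closed sets $N_i=\{p\}\cup\bigcup_kR_{k,i}$ cover $N$, meet only at $p$, and satisfy $\gamma_i\subset N_i$.
\end{proof}

For sets $A,B\subset\C$, let $\Gamma(A,B)$ be the family of curves in $\C$ joining them. The analytic input is the following.

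\begin{theorem}[{\cite[Theorem 1.5]{Nta26}}]\label{theorem:cned}
Let $E\subset\C$ be compact and removable for conformal maps. Then for all disjoint non-degenerate continua $A,B\subset\C$, the curves in $\Gamma(A,B)$ whose trace meets $E$ in a countable set have the same conformal modulus as $\Gamma(A,B)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Clearly (1) implies (2). If (3) fails, then so does (2), by Theorem \ref{theorem:homeo} and Besicovitch's theorem. Condition (3) is topologically invariant and subsets of removable sets are removable. So it remains to show that an obstruction $L\subset\C$ is not removable.

Suppose that it is. Call a curve \textit{good} if its trace meets $L$ in a countable set and contains no local separating point of $L$. There is an absolute constant $M>3$ with this property:
\begin{enumerate}
\item[($*$)] any two disjoint continua $A,B\subset B(z,3r)$ of diameter at least $r$ are joined by a good curve in $B(z,Mr)$.
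\end{enumerate}
Indeed, the modulus of $\Gamma(A,B)$ is at least an absolute constant $c>0$, by the Loewner property of the plane \cite{Hei01}. The curves of $\Gamma(A,B)$ that leave $B(z,Mr)$ have modulus at most $2\pi/\log(M/3)$, and those that meet a given countable set have modulus zero. So for large $M$, Theorem \ref{theorem:cned} gives ($*$).

Let $a\neq b$ be points of a continuum in $L$. On the circle with center $a$ and radius $|a-b|/2$ take equally spaced points $z_1,\dots,z_n$, indexed cyclically, with $|z_k-z_{k+1}|=r$. Apply ($*$) to a segment of length $r$ centered at $z_k$ and a parallel segment at distance $r$. Passing to an initial subcurve, we get a good curve $\beta_k\subset B(z_k,2r)$ of diameter at least $r$. Either $\beta_k$ meets $\beta_{k+1}$, or by ($*$) they are joined by a good curve in $B(z_k,Mr)$.

Concatenating, we obtain a closed good curve $\sigma$ made of $n$ consecutive pieces, the $k$-th of which lies in $B(z_k,Mr)$. If $n$ is large, then $\sigma$ is homotopic to the circle in $\C\setminus\{a,b\}$. Hence the component $O$ of the complement of $\sigma$ that contains $a$ satisfies $b\notin\br O$. Lemma \ref{lemma:separator}, with $L_1=L\cap\br O$ and $L_2=L\setminus O$, gives a local separating point of $L$ on $\sigma$. This is a contradiction.
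\end{proof}

\section{Proof of Theorem \ref{theorem:homeo}}

The absence of obstructions is exploited through the following class of functions.

\begin{definition}
For a compact metric space $X$, let $\F(X)$ be the set of continuous functions $u\colon X\to\R$ such that $u^{-1}(t)$ is countable for all but countably many $t\in\R$.
\end{definition}

\begin{prop}\label{prop:functions}
Let $X$ be an unobstructed compact metric space and let $A,B\subset X$ be disjoint closed sets. Then there is $u\in\F(X)$ with $0\leq u\leq1$, $u=0$ on $A$, and $u=1$ on $B$.
\end{prop}

We prove this in Section \ref{section:functions}. In Section \ref{section:rectangle} we deduce from it the next lemma. All rectangles are closed and have sides parallel to the axes.

\begin{lemma}\label{lemma:rectangle}
Let $R=[0,\ell]\times[0,b]$ and let $K\subset R$ be an unobstructed compact set that misses the horizontal sides of $R$. Then there is a homeomorphism $g\colon R\to R$, equal to the identity on $\partial R$, such that $g(K)$ is covered by a set of $\sigma$-finite length together with countably many rectangles in $R$ whose diameters have sum at most $12b$.
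\end{lemma}

The point is that the bound does not involve $\ell$. To take advantage of this, we first push $K$ into very thin rectangles.

\begin{lemma}\label{lemma:step}
Let $K\subset\C$ be an unobstructed compact set, $W\subset\C$ a bounded open set, and $\varepsilon>0$. Then there are a homeomorphism $g\colon\C\to\C$ and an open set $W'\subset W$ such that
\begin{enumerate}[\upshape(i)]
\item $g$ is the identity outside $W$ and $|g(z)-z|\leq\varepsilon$ for all $z$,
\item $W'$ is a countable union of sets whose diameters have sum less than $\varepsilon$, and
\item $g(K)\cap(W\setminus W')$ has $\sigma$-finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdividing a Whitney decomposition, write $W$ as the union of a family of closed dyadic squares that is locally finite in $W$, with disjoint interiors and diameters less than $\varepsilon/3$. Their boundaries form a locally finite graph $G$, whose vertices are the corners of the squares.

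Center a small square $S_v\subset W$ at each vertex $v$. Along each edge $e$ place a rectangle $R_e$ of thickness $b_e$, symmetric about $e$, whose ends lie in sides of the squares $S_v$ at the two endpoints of $e$. Call the sides of $R_e$ parallel to $e$ \textit{lateral}. Choosing first the squares and then the thicknesses small enough, we arrange that
\begin{itemize}
\item the squares $S_v$ are pairwise disjoint, and so are the rectangles $R_e$;
\item $R_e$ lies in the two dyadic squares adjacent to $e$, and its lateral sides miss $G$;
\item $\sum_v\diam(S_v)+12\sum_eb_e<\varepsilon$.
\end{itemize}
Let $T$ be the union of all $S_v$ and $R_e$, with the lateral sides removed. Then $T$ is a neighborhood of $G$.

A closed disk is an obstruction, so $K$ has empty interior. In each dyadic square $Q$ choose an interior point outside $K$. Pushing radially away from it, we get a homeomorphism of $Q$ that is the identity on $\partial Q$ and maps $K\cap Q$ into $T$. Since the diameters of the squares tend to $0$, these maps and the identity outside $W$ combine to a homeomorphism $g'$ of $\C$.

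Next apply Lemma \ref{lemma:rectangle} to $g'(K)\cap R_e$ in each $R_e$, after a rotation if $e$ is vertical. The resulting maps combine in the same way to a homeomorphism $g''$ of $\C$. Let $g=g''\circ g'$. Let $W'$ be the union of the interiors of the squares $S_v$ and of the interiors of all rectangles given by Lemma \ref{lemma:rectangle}. Then (i) and (ii) hold. So does (iii), because the boundaries of countably many rectangles have $\sigma$-finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:homeo}]
Let $W_0$ be an open disk containing $K$ and let $h_0$ be the identity. Given $h_n$ and $W_n$, apply Lemma \ref{lemma:step} to $h_n(K)$, $W_n$, and a number $\varepsilon_n\leq2^{-n-1}\varepsilon$. We get a homeomorphism $g_n$ and an open set $W_{n+1}\subset W_n$, and we set $h_{n+1}=g_n\circ h_n$. As $h_n^{-1}$ is uniformly continuous, we can take $\varepsilon_n$ so small that $|h_{n+1}^{-1}-h_n^{-1}|\leq2^{-n}$ everywhere.

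Then $h_n$ and $h_n^{-1}$ converge uniformly. So the limit $h$ of $h_n$ is a homeomorphism, and it moves points by at most $\varepsilon$. The homeomorphism $h\circ h_{n}^{-1}$ is the identity outside $W_{n}$ for every $n$. Hence $h(K)\subset W_0$ and
$$h(K)\cap(W_n\setminus W_{n+1})=h_{n+1}(K)\cap(W_n\setminus W_{n+1}).$$
The latter set has $\sigma$-finite length by (iii). The rest of $h(K)$ lies in $\bigcap_nW_n$, which has length zero by (ii).
\end{proof}

\section{Proof of Theorem \ref{theorem:metric}}

We need a selection lemma, which is used again in Section \ref{section:rectangle}.

\begin{lemma}\label{lemma:fibers}
Let $X$ be a compact metric space and $u\colon X\to\R$ a continuous function. Let $E\subset\R$ be a measurable set of positive measure such that $u^{-1}(t)$ is non-empty and countable for all $t\in E$. Then there are a Cantor set $C\subset E$ and continuous maps $\phi_j\colon C\to X$, $j\geq1$, with $u^{-1}(t)=\{\phi_j(t):j\geq1\}$ for all $t\in C$.
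\end{lemma}

\begin{proof}
We may assume that $E$ is compact. The Lusin--Novikov theorem \cite[Theorem 18.10]{Kec95} gives Borel maps $\phi_j\colon E\to X$ that enumerate the fibers. By Lusin's theorem they are all continuous on a compact set of positive measure, and this set contains a Cantor set.
\end{proof}

Suppose first that $(X,d)$ has $\sigma$-finite length. Let $L\subset X$ be a closed set containing a continuum with two distinct points $a,b$. By Eilenberg's inequality (see \cite{Fre92}), a set of finite length meets almost every sphere $\{x:d(x,a)=t\}$ in a finite set. So almost every such sphere is countable. By Lemma \ref{lemma:separator}, for almost every $t\in(0,d(a,b))$ the sphere contains a local separating point of $L$. Thus $L$ is not an obstruction.

Conversely, let $X$ be unobstructed. Fix pairs $(A_m,B_m)$, $m\geq1$, of disjoint closed sets such that any $x\neq y$ satisfy $x\in A_m$ and $y\in B_m$ for some $m$. Below, $w$ denotes a finite binary word and $|w|$ the number of its letters. We construct continuous functions $v_m\colon X\to[0,1]$ and compact sets $Z_m,G_m\subset X$ with these properties:
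\begin{enumerate}[(a)]
\item $v_m=0$ on $A_m$ and $v_m=1$ on $B_m$.
\item $Z_m$ is totally disconnected. Outside $Z_m$, the function $v_m$ is locally constant and has dyadic rational values.
\item $G_m$ misses $Z_k$ for $k<m$, and $v_m\in\{0,1\}$ outside $G_m$.
\item Either $Z_m=\emptyset$, or $Z_m=\bigcup_j\phi_{m,j}(C_m)$, where $C_m$ is a Cantor set with standard cylinder sets $C_{m,w}$ and the maps $\phi_{m,j}$ are continuous. The oscillation of $v_k\circ\phi_{m,j}$ on $C_{m,w}$ is at most $2^{-|w|}$ whenever $k\leq m$ and $j\leq|w|$.
\end{enumerate}

Suppose that this has been done for all indices less than $m$. The compact set $\bigcup_{k<m}Z_k$ is totally disconnected, so it splits into disjoint closed sets $Z',Z''$ with $Z'\cap B_m=Z''\cap A_m=\emptyset$. Let $u$ be given by Proposition \ref{prop:functions} for the sets $A_m\cup Z'$ and $B_m\cup Z''$. If $u$ omits a value $t\in(0,1)$, let $v_m$ be the characteristic function of $\{u>t\}$ and let $Z_m=G_m=\emptyset$.

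Otherwise, Lemma \ref{lemma:fibers} gives a Cantor set $C\subset(0,1)$ and maps $\phi_j$. Choose closed intervals $I_w\subset(0,1)$ whose interiors meet $C$, such that $I_{w0},I_{w1}$ are disjoint subintervals of $I_w$. We take $I_w$ of length at most $2^{-|w|}$, and so short that $v_k\circ\phi_j$ has oscillation at most $2^{-|w|}$ on $C\cap I_w$ for $k<m$ and $j\leq|w|$. These intervals define a Cantor set $C_m\subset C$ with cylinders $C_{m,w}=C_m\cap I_w$. Let $\beta\colon[0,1]\to[0,1]$ be the associated Cantor function, which maps $I_w$ onto a dyadic interval of length $2^{-|w|}$. Set
$$v_m=\beta\circ u,\qquad Z_m=u^{-1}(C_m),\qquad G_m=u^{-1}(I_\emptyset),\qquad\phi_{m,j}=\phi_j|_{C_m}.$$
A continuum in $Z_m$ lies in one countable fiber of $u$, so it is a point. The other properties are immediate.

By (b), (c), and compactness, $(v_1,\dots,v_{m-1})$ takes a finite number $N_m$ of values on $G_m$. By (c), for $k<m$ the continuous function $v_m\circ\phi_{k,j}$ takes only the values $0$ and $1$. So there is $n(m,k,j)$ such that it is constant on $C_{k,w}$ whenever $|w|\geq n(m,k,j)$. Choose a decreasing sequence $c_m>0$ with
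$$c_m\leq4^{-m},\qquad N_mc_m\leq2^{-m},\qquad c_m\leq2^{-n(m,k,j)}\quad\text{for }k<m,\ j\leq m,$$
and define
$$\rho(x,y)=\sup_mc_m|v_m(x)-v_m(y)|.$$
By (a) this is a continuous metric on the compact space $X$, so it induces the topology. We estimate length with respect to $\rho$.

Fix $k$ and $j$. For all sufficiently long words $w$, the oscillation of $c_mv_m\circ\phi_{k,j}$ on $C_{k,w}$ is at most $2^{-|w|}$ for every $m$. For $m\leq k$ this follows from (d). For $m>k$ with $m\geq j$ it follows from the last condition on $c_m$. For the finitely many remaining $m$, the oscillation is zero once $w$ is long. Hence $\phi_{k,j}(C_k)$ has length at most $1$, and $\bigcup_kZ_k$ has $\sigma$-finite length.

The set $G_m$ is covered by $N_m$ sets of diameter at most $c_m$. So the points that lie in infinitely many $G_m$ form a set of length zero.

Finally, let $x$ lie in no $Z_k$, and in no $G_m$ with $m>M$. By (b) there are only countably many possibilities for $(M,v_1(x),\dots,v_M(x))$. By (c), the points $x$ with given data are covered, for each $n>M$, by $2^n$ sets of diameter at most $4^{-n}$. So they also form a set of length zero.\qed

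\section{Proof of Proposition \ref{prop:functions}}\label{section:functions}

We begin with a variant of Whyburn's theorem that all but countably many local separating points of a continuum have order two \cite[Chapter III]{Why42}.

\begin{lemma}\label{lemma:cuts}
If a compact metric space $L$ has uncountably many local separating points, then some $u\in\F(L)$ is non-constant on some continuum in $L$.
\end{lemma}

\begin{proof}
Let $p$ be a local separating point, with $N,N_1,N_2$ as in Definition \ref{definition:separating} and continua $\gamma_i\subset N_i$. Choose a ball $V=\br B(z,r)\subset N$ that contains neither $\gamma_1$ nor $\gamma_2$, where $d(p,z)<r$, the radius $r$ is rational, and $z$ belongs to a fixed countable dense set. The sphere $\Sigma=\{x:d(x,z)=r\}$ is the disjoint union of the closed sets $E_i=\Sigma\cap N_i$. By (B), some continuum in $V$ meets both $E_1$ and $E_2$. A compact metric space has only countably many clopen subsets. So uncountably many points $p$ give the same triple $(V,E_1,E_2)$. We fix such a triple and a continuum $\gamma\subset V$ that meets $E_1$ and $E_2$.

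Let $\mathcal S$ be the set of pairs $(V_1,V_2)$ of compact sets such that
$$V_1\cup V_2=V,\qquad V_1\cap E_2=V_2\cap E_1=\emptyset,$$
and $V_1\cap V_2$ has at most one point. In the Hausdorff metric this is a $G_\delta$ set, hence a Polish space. Since $\gamma$ is connected, $V_1\cap V_2$ is exactly one point, and it lies in $\gamma\setminus\Sigma$. This point depends continuously on the pair and takes uncountably many values.

A continuous map with uncountable image, from a Polish space to a metric space, is injective on some Cantor set. (Take a dense-in-itself set on which it is injective, and build a Cantor scheme of balls centered there whose images are disjoint at each level.) Thus there are a Cantor set $P\subset\gamma$ and a continuous map $p\mapsto(V_1^p,V_2^p)$ from $P$ to $\mathcal S$ with $V_1^p\cap V_2^p=\{p\}$.

For distinct $p,q\in P$ write $p\prec q$ if $q\in V_2^p$. We check that this is a linear order. The sets $\gamma_i^p=\gamma\cap V_i^p$ are continua, since they cover $\gamma$ and meet in one point. If $p\prec q$, then $\gamma_1^p$ misses $q$ and meets $E_1$, so
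\begin{equation}\label{eq:order}
\gamma_1^p\subset\gamma_1^q\setminus\{q\}.
\end{equation}
In particular $q\prec p$ fails. If instead $q\notin V_2^p$, then in the same way $\gamma_2^p\subset\gamma_2^q$, so $q\prec p$. Transitivity now follows from \eqref{eq:order}. The order intervals $\{q:p\prec q\prec p'\}=P\setminus(V_1^p\cup V_2^{p'})$ are open in $P$.

Let $\mu$ be a non-atomic probability measure with support $P$, and define
$$v(x)=\mu(\{p\in P:x\in V_2^p\}),\qquad x\in V.$$
The sets $\{p:x\in V_i^p\}$, $i=1,2$, are closed. The characteristic function of $V_2^p$ is continuous on $V\setminus\{p\}$, so $v$ is continuous by dominated convergence. Also $v=0$ on $E_1$ and $v=1$ on $E_2$.

If $x\notin P$, then the two closed sets above partition $P$, so they are clopen. Hence $v(V\setminus P)$ is countable. For $q\in P$ we have $v(q)=\mu(\{p:p\prec q\})$. Non-empty order intervals have positive measure, so $v$ is at most two-to-one on $P$.

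Let $u=\min\{v,1-v\}$ on $V$ and $u=0$ on $L\setminus V$. This function is continuous, because it vanishes on $\Sigma$. It belongs to $\F(L)$, and it takes the values $0$ and $1/2$ on $\gamma$.
\end{proof}

Now let $X$ be any compact metric space. The class $\F(X)$ contains the constants and is closed under finite maxima and minima and under $u\mapsto au+b$. Write $x\sim x'$ if $u(x)=u(x')$ for all $u\in\F(X)$. This is a closed equivalence relation, so the quotient $Y$ is compact and metrizable. We fix a metric on $Y$ and let $\pi\colon X\to Y$ be the projection. We have:
\begin{enumerate}
\item[(U)] If $A,B\subset Y$ are disjoint closed sets, then some $u\in\F(X)$ with $0\leq u\leq1$ equals $0$ on $\pi^{-1}(A)$ and $1$ on $\pi^{-1}(B)$.
\end{enumerate}
Indeed, for $x\in\pi^{-1}(A)$ and $x'\in\pi^{-1}(B)$ some function in $\F(X)$ equals $-1$ at $x$ and $2$ at $x'$. By compactness, a finite maximum of finite minima of these functions is negative on $\pi^{-1}(A)$ and larger than $1$ on $\pi^{-1}(B)$. We then truncate.

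By (U), the proposition holds if all equivalence classes are points. We assume that some class is not a point and find an obstruction in $X$.

First, every class $Q$ is connected. Otherwise there is an open set $O$ with $\partial O\cap Q=\emptyset$ such that $Q$ meets both $O$ and its complement. By (U), some $u\in\F(X)$ equals $1$ on $Q$ and $0$ on $\partial O$. Then $u\chi_O$ belongs to $\F(X)$ and is not constant on $Q$, which is absurd.

The map $y\mapsto\pi^{-1}(y)$ is upper semicontinuous, so the sets
$$Y_k=\{y\in Y:\diam(\pi^{-1}(y))\geq1/k\}$$
are compact. After rescaling the metric of $X$ we have $Y_1\neq\emptyset$. We will find a totally disconnected compact set $Z\subset Y$ that meets some $Y_k$ and such that, for $L=\pi^{-1}(Z)$,
\begin{equation}\label{eq:constant}
\text{every $u\in\F(L)$ is constant on each class $\pi^{-1}(y)$, $y\in Z$.}
\end{equation}
This suffices. Indeed, $L$ contains a non-degenerate continuum, and each continuum in $L$ lies in one class. So $L$ is an obstruction by \eqref{eq:constant} and Lemma \ref{lemma:cuts}.

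\medskip
\noindent\textit{Case 1: some $Y_k$ is uncountable.}
The map $y\mapsto\pi^{-1}(y)$ is Borel with respect to the Hausdorff metric. By Lusin's theorem, applied to a non-atomic measure on $Y_k$, it is continuous on some Cantor set $Z\subset Y_k$. Suppose that a continuous function $u$ on $L$ is non-constant on $\pi^{-1}(y)$, where $y\in Z$. The classes are connected, so there is a non-degenerate interval contained in $u(\pi^{-1}(y'))$ for all $y'\in Z$ near $y$. All fibers of $u$ over this interval are uncountable, so $u\notin\F(L)$. This proves \eqref{eq:constant}.

\medskip
\noindent\textit{Case 2: the set $Y_\infty=\bigcup_kY_k$ is countable.}
We define decreasing closed sets $W_k\supset Y_1$ whose boundaries miss $Y_\infty$, starting with $W_1=Y$. Given $W_k$, the set $A=W_k\cap Y_k$ is countable, compact, and contained in $\inter W_k$. Let
$$W_{k+1}=\{y\in Y:\dist(y,A)\leq r\}.$$
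Here $r>0$ is not the distance from $A$ to any point of $Y_\infty$, and is so small that $W_{k+1}\subset W_k$ and all components of $W_{k+1}$ have diameter less than $1/k$.

The set $Z=\bigcap_kW_k$ is compact, totally disconnected, and contains $Y_1$. Since $W_{m+1}\cap Y_m=W_m\cap Y_m$ for all $m$, we have $Z\cap Y_k=W_k\cap Y_k$. Thus $Y_k\setminus Z=Y_k\setminus\inter W_k$ is compact. Writing $\delta(y)=\dist(y,Z)$, we conclude that
\begin{equation}\label{eq:small}
\diam(\pi^{-1}(y))\to0\quad\text{as }\delta(y)\to0,\ y\in Y\setminus Z.
\end{equation}

To prove \eqref{eq:constant}, it is enough to extend each $u\in\F(L)$ with $0\leq u\leq1$ to a function in $\F(X)$. Let $\widetilde u\colon X\to[0,1]$ be any continuous extension. Each $y\in Y\setminus Z$ has an open neighborhood $O\subset B(y,\delta(y)/2)$ with
$$\diam(\pi^{-1}(O))<\diam(\pi^{-1}(y))+\delta(y).$$
Refine this cover of $Y\setminus Z$ to a countable, locally finite cover by non-empty open sets $O_i$, and choose compact sets $F_i\subset O_i$ that still cover. By (U) there are $\psi_i\in\F(X)$ with values in $[0,1]$, equal to $1$ on $\pi^{-1}(F_i)$ and to $0$ outside $\pi^{-1}(O_i)$. Pick $x_i\in\pi^{-1}(O_i)$ and define
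$$u^*=u\ \text{ on }L,\qquad u^*=\max_i\,\widetilde u(x_i)\psi_i\ \text{ on }X\setminus L.$$

By local finiteness, $u^*$ is continuous on $X\setminus L$. For $x\notin L$, the number $|u^*(x)-\widetilde u(x)|$ is at most the largest oscillation of $\widetilde u$ on a set $\pi^{-1}(O_i)$ containing $x$. By \eqref{eq:small}, this tends to $0$ as $\dist(x,L)\to0$. Hence $u^*$ is continuous on $X$. Its fiber over $t$ lies in the union of the fibers over $t$ of $u$ and of the countably many functions $\widetilde u(x_i)\psi_i$. Therefore $u^*\in\F(X)$.\qed

\section{Proof of Lemma \ref{lemma:rectangle}}\label{section:rectangle}

The idea is to straighten a Cantor family of arcs that meet $K$ in countable sets, and to spread these arcs out until they fill almost all of $R$. For a related straightening of copies of $C\times[0,1]$, see \cite{TW98}.

A \textit{crosscut} of a rectangle $P$ is an arc that joins an interior point of the bottom side to an interior point of the top side, and otherwise lies in $\inter P$. We write $|I|$ for the length of an interval $I$.

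\subsection*{A family of crosscuts}
By Proposition \ref{prop:functions}, some $u\in\F(K)$ with values in $[0,1]$ equals $0$ on the part of $K$ in the left side of $R$ and $1$ on the part in the right side. Extend $u$ continuously to $A=K\cup\partial R$ by setting $u(x,y)=x/\ell$ on $\partial R$. Extend it further to a continuous function $U\colon R\to[0,1]$ that is smooth on $R\setminus A$. By Sard's theorem, for almost every $t\in(0,1)$ the level set $U^{-1}(t)$ is a $1$-manifold outside the countable compact set $A\cap U^{-1}(t)$.

Such a level set contains a crosscut of $R$. Indeed, it separates the vertical sides of $R$, so it contains a continuum joining the horizontal sides. This continuum is locally connected at all points outside $A$. If a continuum is not locally connected, then the points where this fails contain a non-degenerate continuum \cite[Theorem 5.12]{Nad92}. So our continuum is locally connected, and hence arcwise connected. It remains to note that $U^{-1}(t)$ meets $\partial R$ only at $(t\ell,0)$ and $(t\ell,b)$.

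By Lemma \ref{lemma:fibers}, there are a Cantor set $C$ of such levels and continuous maps $\phi_j\colon C\to A$ with
$$A\cap U^{-1}(t)=\{\phi_j(t):j\geq1\},\qquad t\in C.$$

\subsection*{The induction}
For each $n\geq0$ we construct a homeomorphism $g_n$ of $R$ that is the identity on $\partial R$. For each binary word $w$ with $n$ letters we also construct a closed interval $J_w$ with $|J_w|\leq2^{-n}$, an uncountable set $T_w\subset C\cap J_w$, and a finite, possibly empty, family $\cP_w$ of rectangles. Let $\cP_n$ consist of the rectangles of all these families. We require the following.
\begin{enumerate}[(P1)]
\item The rectangles of $\cP_n$ are pairwise disjoint and their horizontal sides miss $g_n(K)$. Each has width at most $2^{-n}\ell$, and the sum of all their heights is at most $2^{-n}b$.
\item If $P\in\cP_w$, then $U(g_n^{-1}(P))\subset J_w$, and $\diam(g_n^{-1}(P))\leq2^{-n}$ if $n\geq1$.
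\item If $P\in\cP_w$ and $t\in T_w$, then $P$ has a crosscut $\alpha_P(t)\subset g_n(U^{-1}(t))$.
\item If $1\leq j\leq n$, then $\phi_j(C\cap J_w)$ meets at most one of the sets $g_n^{-1}(P)$, $P\in\cP_w$.
\end{enumerate}
We start with $g_0=\mathrm{id}$, $J_\emptyset=[0,1]$, $T_\emptyset=C$, and $\cP_\emptyset=\{R\}$. Suppose that stage $n$ is complete, and fix a word $w$ with $n$ letters.

\smallskip
\textit{Step 1: straightening two levels.}
Equip the space of compact subsets of $R$ with the Hausdorff metric. The tuples $(t,(\alpha_P(t))_{P\in\cP_w})$, $t\in T_w$, form an uncountable subset of a separable metric space. So there are distinct $t_0,t_1\in T_w$ whose tuples are condensation points of this subset.

Let $P=I\times H\in\cP_w$. The crosscuts $\alpha_P(t_0)$ and $\alpha_P(t_1)$ are disjoint and divide $P$ into three Jordan regions. By the Schoenflies theorem there is a homeomorphism $\chi_P$ of $P$ that is the identity on the vertical sides, preserves each horizontal side, and maps $\alpha_P(t_i)$ onto a vertical segment $\{x_i\}\times H$ for $i=0,1$. Put
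$$K_P=\chi_P(g_n(K)\cap P),\qquad\Phi_P=g_n^{-1}\circ\chi_P^{-1}.$$

The second coordinates of the points of $K_P$ on the two segments form a countable compact subset of $\inter H$. Cover it by the interiors of finitely many disjoint closed intervals $H_k\subset\inter H$ with $\sum_k|H_k|\leq|H|/4$. We take them so short that each set $\Phi_P(\{x_i\}\times H_k)$ has diameter less than $2^{-n-1}$. The objects $x_i$ and $H_k$, and the intervals $I_i$ below, depend on $P$.

\smallskip
\textit{Step 2: choosing nearby levels.}
The compact sets $\Phi_P(I\times H_k)$, for all $P\in\cP_w$ and all $k$, are finite in number and pairwise disjoint. Choose a closed interval $J_{wi}$ of length at most $2^{-n-1}$ with $t_i$ in its interior. We take it so short that, for each $j\leq n+1$, the set $\phi_j(C\cap J_{wi})$ meets at most one of these compact sets.

Then, for each $P\in\cP_w$, choose disjoint closed intervals $I_0,I_1\subset\inter I$ centered at $x_0,x_1$, so short that
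\begin{gather}
K_P\cap(I_i\times H)\subset\bigcup_kI_i\times\inter H_k,\label{eq:boxes}\\
U(\Phi_P(I_i\times H))\subset J_{wi},\qquad\diam(\Phi_P(I_i\times H_k))\leq2^{-n-1}.\label{eq:levels}
\end{gather}
Let $T_{wi}$ be the set of $t\in T_w\cap J_{wi}$ such that $\chi_P(\alpha_P(t))\subset(\inter I_i)\times H$ for all $P\in\cP_w$. It is uncountable by the choice of $t_i$. For $t\in T_{wi}$, the arc $\chi_P(\alpha_P(t))$ contains a crosscut of each rectangle $I_i\times H_k$.

\smallskip
\textit{Step 3: spreading.}
Let $\beta$ be an increasing homeomorphism of $I$ such that $\beta(I_0)$ and $\beta(I_1)$ have equal length, and each of the three components of $I\setminus\beta(I_0\cup I_1)$ has length at most $|H|$. Choose a closed interval $H^*\subset\inter H$ that contains all $H_k$ and satisfies $K_P\subset I\times H^*$.

Define increasing homeomorphisms $\beta_y$ of $I$, for $y\in H$, as follows. For $y\in H^*$ let $\beta_y=\beta$. If $y$ is an endpoint of $H$, let $\beta_y$ be the inverse of the map that $\chi_P$ induces on the side $I\times\{y\}$. For the other $y$ interpolate linearly. Then $\Theta_P(x,y)=(\beta_y(x),y)$ is a homeomorphism of $P$, and $\Theta_P\circ\chi_P$ is the identity on $\partial P$.

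Having done this for all $w$, we define
$$g_{n+1}=\Theta_P\circ\chi_P\circ g_n\quad\text{on }g_n^{-1}(P),\ P\in\cP_n,$$
and $g_{n+1}=g_n$ elsewhere. Let $\cP_{wi}$ consist of the rectangles $\beta(I_i)\times H_k$, for all $P\in\cP_w$ and all $k$. We call these, for $i=0,1$, the \textit{children} of $P$.

Each child has at most half the width of $P$, and the heights of all the children of $P$ sum to at most $|H|/2$. With \eqref{eq:boxes}, this gives (P1) at stage $n+1$. Since
$$g_{n+1}^{-1}(\beta(I_i)\times H_k)=\Phi_P(I_i\times H_k),$$
property (P2) follows from \eqref{eq:levels}, and (P3) and (P4) follow from the choice of $T_{wi}$ and $J_{wi}$. This completes the induction.

The three rectangles $\br{I'}\times H$, where $I'$ is a component of $I\setminus\beta(I_0\cup I_1)$, will be called the \textit{gaps} of $P$. By \eqref{eq:boxes}, the children and the gaps of $P$ cover $g_{n+1}(K)\cap P$. Each gap has diameter at most $2|H|$. So, by (P1), the diameters of all gaps of all stages sum to at most
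$$\sum_{n\geq0}6\cdot2^{-n}b=12b.$$

\subsection*{The limit}
For $m\geq n$, the homeomorphism $g_m\circ g_n^{-1}$ preserves each $P\in\cP_n$ and is the identity outside these rectangles. By (P1) and (P2), both $g_n$ and $g_n^{-1}$ converge uniformly. The limit $g$ of $g_n$ is a homeomorphism of $R$ that is the identity on $\partial R$, and $g^{-1}(P)=g_n^{-1}(P)$ for $P\in\cP_n$.

Let $K_\infty$ be the set of $z\in K$ such that, for every $n$, the point $g_n(z)$ lies in a rectangle of $\cP_n$. If $z\in K\setminus K_\infty$ and $n$ is the last index for which this holds, then $g(z)=g_{n+1}(z)$ lies in a gap. It remains to show that $g(K_\infty)$ has $\sigma$-finite length.

Let $z\in K_\infty$ and $t=U(z)$. For each $n$ there are a word $w$ with $n$ letters and $P\in\cP_w$ such that $z\in g_n^{-1}(P)$. By (P2) we have $t\in J_w$, so $\dist(t,C)\leq2^{-n}$. Hence $t\in C$ and $z=\phi_j(t)$ for some $j$. Moreover, if $n\geq j$, then by (P4) the rectangle $P$ is the only member of $\cP_w$ whose preimage under $g_n$ meets $\phi_j(C\cap J_w)$. So $P$ is determined by $w$ and $j$.

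Thus $K_\infty\subset\bigcup_j\phi_j(C)$, and for each $n\geq j$ the set $g(K_\infty\cap\phi_j(C))$ is covered by at most $2^n$ rectangles of $\cP_n$. Each of them has diameter at most $2^{-n}(\ell+b)$. Therefore $g(K_\infty\cap\phi_j(C))$ has length at most $\ell+b$ for every $j$.\qed

\end{document}
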